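\documentclass{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\IZF}{\mathsf{IZF}}
\newcommand{\CZF}{\mathsf{CZF}}
\newcommand{\IKP}{\mathsf{IKP}}
\newcommand{\CGB}{\mathsf{CGB}}
\newcommand{\GB}{\mathsf{GB}}
\newcommand{\BTEE}{\mathsf{BTEE}}
\newcommand{\WA}{\mathsf{WA}}
\newcommand{\TR}{\mathsf{TR}}
\newcommand{\thS}{\mathsf{S}}
\newcommand{\thB}{\mathsf{B}}
\newcommand{\Indj}{\mathsf{Ind}_j}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\dnot}{\lnot\lnot}
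\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\tv}[1]{[\mkern-2mu[#1]\mkern-2mu]}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sat}{Sat}

\title{A short proof of the lower bounds for very large set axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 03E70; Secondary 03E55}

\begin{document}

\begin{abstract}
Jeon and Matthews showed that elementary embeddings are very strong over $\IKP$ and $\CZF$: a critical point gives the consistency of $\ZFC$ and more, a Reinhardt set gives that of $\ZF+\WA$, and stronger axioms reach the choiceless large cardinals. We give a short, self-contained proof of these results. Each hypothesis yields a model of one small theory, which describes a cofinal family of embeddings with a common critical point. This theory proves $\IZF$ by reflection, and it proves its own double-negation translation almost by inspection. We need no Heyting-valued models, no non-extensional set theory, and no intuitionistic constructible universe.
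\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How much strength a large cardinal axiom keeps without excluded middle depends on the background theory. Friedman \cite{Fri73} interpreted $\ZF$ in its intuitionistic counterpart $\IZF$, and Friedman and \v{S}\v{c}edrov \cite{FS84} extended this to large cardinals, including those given by elementary embeddings. The theories $\IKP$ and $\CZF$ have neither Power Set nor Full Separation, and over $\CZF$ the analogues of inaccessible and Mahlo cardinals remain weaker than second-order arithmetic.

Elementary embeddings over these weak theories were studied by Ziegler \cite{Zie14}, Matthews \cite{Mat21} and Jeon \cite{Jeo21}. Jeon and Matthews \cite{JM} then proved the lower bounds stated below. They first construct models of extensions of $\IZF$, using the intuitionistic constructible universe when the critical point is an ordinal. They pass to classical logic through Gambino's Heyting-valued interpretation \cite{Gam06}, which calls for absoluteness and preservation theorems, and they use a further translation for classes. As they remark, Friedman's translation could do much of the same work. That route passes through a non-extensional set theory, and each axiom of $\ZF$ and each large set property still has to be carried across the translation.

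\subsection*{Main results}
We reprove all three main theorems of \cite{JM}. Write $\Indj$ for Set Induction for formulas containing $j$; the other terms are defined in Section~\ref{sec:prelim}.

\begin{theoremA}
Work in $\IKP$, and let $j\colon V\to M$ be $\Delta_0$-elementary with a critical point $K$.
\begin{enumerate}
\item (Theorem~\ref{thm:K}) If $\omega\in K$ and $K$ satisfies $\Delta_0$-Separation, then $K\models\IZF$.
\item (Theorem~\ref{thm:Lambda}) Assume also $\Delta_0^j$-Separation, $\Sigma^j$-Collection and $\Sigma^j$-Set Induction. For $K$ as in (1), the set $\bigcup_{n\in\omega}j^n(K)$ exists and satisfies $\IZF+\BTEE+\Indj$.
\item (Theorem~\ref{thm:ConBTEE}) With these three schemes, any critical point implies the consistency of $\ZFC+\BTEE+\Indj$. This covers both $\CZF_{j,M}$ with a critical set and $\IKP_{j,M}$ with a $\Sigma$-elementary embedding whose critical point is an ordinal.
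\end{enumerate}
\end{theoremA}

\begin{theoremB}
(Theorem~\ref{thm:ConWA}) $\CZF$ with a Reinhardt set proves the consistency of $\ZF+\WA$.
\end{theoremB}

\begin{theoremC}\leavevmode
\begin{enumerate}
\item (Theorem~\ref{thm:super}) $\CGB_\infty$ with a super Reinhardt set proves the consistency of $\ZF$ with a Reinhardt cardinal.
\item (Theorem~\ref{thm:TR}) $\CGB_\infty+\TR$ interprets $\GB+\TR$.
\end{enumerate}
\end{theoremC}

The proof rests on two observations. First, inside $\bigcup_n j^n(K)$, the iterates of $j$ make $K$ look super Reinhardt. So the three theorems concern a single theory $\thS$, which consists of Extensionality, Set Induction, $\Delta_0$-Separation and a cofinal family of embeddings with critical point $K$. Second, the axioms of $\thS$ survive a double-negation translation for nearly formal reasons. We therefore never check Power Set, Collection or inaccessibility under the translation. They are consequences of $\thS$, so they hold on the classical side automatically. In addition, a short recursion replaces the constructible universe, and a closure property of truth values gives the Wholeness Axiom.

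Several ingredients are known. Deriving the axioms of set theory from a transitive elementary submodel goes back to Montague and Vaught \cite{MV59} and Reinhardt \cite{Rei70}, and Lemma~\ref{lem:reflection} is close to Friedman's axiomatization by separation and reducibility \cite{Fri97}. The fact that subsets of elements of $K$ are fixed is due to Ziegler \cite{Zie14}. Theorem~\ref{thm:K} rearranges the argument of \cite{JM}. That paper also shows that super Reinhardt sets are elementary in $V$, and splits quantifiers along the sets $j^n(K)$ as we do in Theorem~\ref{thm:WA}. The recursion in Lemma~\ref{lem:H} is modeled on the use of $L$ in \cite{Mat21}. Our translation is Friedman's \cite{Fri73} with its two steps merged; recursive negative definitions of equality are familiar from Heyting-valued models and from Krivine's work \cite{Kri12}. The choice of $\gamma$ in Theorem~\ref{thm:super} comes from Bagaria, Koellner and Woodin \cite{BKW19}. From outside this paper we use only standard facts about $\IKP$, the G\"odel--Gentzen translation and classical set theory.

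\subsection*{The structure of the paper}
Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:S} introduces $\thS$ and derives $\IZF$ from it, and Section~\ref{sec:models} builds set models of $\thS$. Section~\ref{sec:translation} gives the translation, and Section~\ref{sec:final} draws the consistency results. We close with a question in Section~\ref{sec:questions}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Constructive set theories}
The logic is intuitionistic unless we say otherwise. The axioms of $\IKP$ are Extensionality, Pairing, Union, Infinity, Set Induction, $\Delta_0$-Separation and $\Delta_0$-Collection. Adding Strong Collection and Subset Collection gives $\CZF$. Adding instead Full Separation, Collection and Power Set gives $\IZF$, which becomes $\ZF$ in classical logic.

The $\Sigma$-formulas are generated from bounded formulas by $\land$, $\lor$, bounded quantifiers and $\exists$. A \emph{$\Sigma$-operation} is a total operation whose graph is defined by a $\Sigma$-formula without parameters. In $\IKP$, every $\Sigma$-formula is equivalent to a $\Sigma_1$-formula, $\Sigma$-Replacement holds, and the $\Sigma$-operations are closed under recursion on $\in$ and on $\omega$; see \cite[Section 11]{AR01}.

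It follows that each set structure has a satisfaction relation, which is a set of pairs consisting of a formula, coded in $\omega$, and a finite assignment. The map sending $X$ to the satisfaction relation $\Sat(X)$ of $(X,\in)$ is a $\Sigma$-operation. Intuitionistic logic is sound for satisfaction. Our derivations of schemes are uniform in the formulas involved, so $\IKP$ can apply them to set models. Since satisfaction is a set, any expansion of a transitive set satisfies Extensionality and Set Induction for all formulas of its language.

\subsection{Large set axioms}
Let $j\colon V\to M$ be $\Delta_0$-elementary, with $M$ transitive. Bounded formulas are absolute for $M$, so $\phi(\vec x)\lr\phi(j(\vec x))$ for all bounded $\phi$, and $M$ plays no further role. A \emph{critical point} of $j$ is a transitive set $K\in j(K)$ whose elements are all fixed by $j$.

We write $\IKP(j)$ for $\IKP$ with a $\Delta_0$-elementary $j$ and the three schemes in Theorem A(2).\footnote{If $\delta$ is bounded and $\sigma$ is $\Sigma$, then $\delta\to\sigma$ is equivalent to the $\Sigma$-formula $\exists t\,(t=\{0\mid\delta\}\land\forall z\in t\ \sigma)$. So the induction may be restricted to a set, such as $\omega$.} It is contained in the theories $\IKP_{j,M}$ and $\CZF_{j,M}$ of \cite{JM}, which allow $j$ and $M$ in their schemes. The axiom $\BTEE$ says that $j\colon V\to V$ is elementary for all $\in$-formulas and has a critical point, and $\WA$ adds Separation for formulas containing $j$ \cite{Cor00,Cor06}.

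A set is \emph{inaccessible} if it is a transitive model of second-order $\CZF$. Such a set $K$ contains $\omega$, satisfies $\Delta_0$-Separation, and contains the range of every function from an element of $K$ into $K$. In $\ZF$, the inaccessible sets are the $V_\kappa$ with $\kappa$ \emph{inaccessible}, meaning that $\kappa>\omega$ is a limit ordinal and $V_\kappa$ has this closure under ranges. A \emph{critical set} is an inaccessible critical point. It is a \emph{Reinhardt set} if $j\colon V\to V$ is fully elementary; here $j$ is allowed in all schemes of $\CZF$, and we call this theory $\CZF_j$.

\begin{lemma}\label{lem:basic}
Let $j$ be $\Delta_0$-elementary.
\begin{enumerate}
\item (Extensionality) Suppose that $j$ fixes $a$ and each element of $a$. Then $j(b)=b$ for all $b\subseteq a$. If $f$ is a function with domain $a$, then so is $j(f)$, and $j(f)(x)=j(f(x))$ for $x\in a$.
\item ($\IKP$) $j$ commutes with every $\Sigma$-operation.
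\item ($\IKP$) If $j$ fixes each natural number, then $X\models\phi[\vec x]$ if and only if $j(X)\models\phi[j(\vec x)]$, for all $X$, all coded formulas $\phi$ and all finite sequences $\vec x$ from $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $j(b)\subseteq a$, and $x\in b\lr x\in j(b)$ for $x\in a$. For the second claim, apply $j$ to the bounded statements ``$f$ is a function with domain $a$'' and ``$f(x)=y$''.

(2) A true $\Sigma_1$-statement about $\vec x$ remains true of $j(\vec x)$, by applying $j$ to a witness. So $F(\vec x)=y$ implies $F(j(\vec x))=j(y)$.

(3) By (2), $j(\Sat(X))=\Sat(j(X))$. Codes of formulas are fixed, and $j$ acts coordinatewise on finite sequences by (1).
\end{proof}

\subsection{Second-order set theories}
The theory $\CGB$ has sets and classes. Its axioms are $\CZF$ for sets, Extensionality for classes, Comprehension for formulas without class quantifiers, and Set Induction and Strong Collection for classes. The theory $\CGB_\infty$ allows countable conjunctions and disjunctions in the logic, but not in the axiom schemes. A class $A$ is \emph{amenable} if $A\cap a$ is always a set. By Strong Collection, the restriction of a class function to a set is a set. Hence class functions are amenable and satisfy the three schemes of $\IKP(j)$.

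A class function $j\colon V\to V$ is \emph{$A$-elementary} if it satisfies the conjunction of the statements $\forall\vec x\,(\phi(A,\vec x)\lr\phi(A,j(\vec x)))$ over all first-order $\phi$. An inaccessible set $K$ is \emph{$A$-super Reinhardt} if every set belongs to $j(K)$ for some $A$-elementary $j$ with critical point $K$. For $A=V$ we say \emph{super Reinhardt}. The axiom $\TR$ asserts that there is an $A$-super Reinhardt set for each amenable $A$. In classical G\"odel--Bernays set theory $\GB$, all classes are amenable, and $A$-elementarity is expressed as usual by finitely many of its conjuncts, using a partial truth predicate (cf.\ \cite[Proposition 5.1]{Kan}).

\section{A theory of elementary embeddings}\label{sec:S}

Let $\mathcal L$ be the language of set theory with finitely many, possibly no, extra unary predicates $\vec A$. These may occur in bounded formulas. Let $\thB$ consist of Extensionality, Set Induction and $\Delta_0$-Separation in $\mathcal L$. We write $\IZF(\vec A)$ and $\ZF(\vec A)$ when the schemes are taken in $\mathcal L$.

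\subsection{Reflection}

\begin{lemma}[$\thB$]\label{lem:reflection}
Suppose that $K$ is a transitive set such that
\begin{enumerate}
\item[(R1)] $\phi(\vec p)\lr\phi^K(\vec p)$ for every $\mathcal L$-formula $\phi$ and all $\vec p\in K$, and
\item[(R2)] every subset of an element of $K$ belongs to $K$.
\end{enumerate}
Then $\IZF(\vec A)$ holds.
\end{lemma}

\begin{proof}
By (R1), it suffices to prove each axiom for parameters in $K$. Also by (R1), a true existential statement with parameters in $K$ has a witness in $K$. Let $a,b,\vec p\in K$.

For Separation, use $\{x\in a\mid\phi^K(x,\vec p)\}$. The sets $\{a,b\}$, $\bigcup a$ and $\mathcal P(a)$ can be separated from $K$, the last by (R2). If $\forall x\in a\,\exists y\,\phi(x,y,\vec p)$, then each $x\in a$ has a witness in $K$, so $K$ is a bound for Collection. Finally, $\varnothing$ and $x\cup\{x\}$ now exist, and they lie in $K$ when $x\in K$. So $K$ witnesses Infinity.
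\end{proof}

\begin{theorem}[$\IKP$]\label{thm:K}
Let $K$ be a critical point of a $\Delta_0$-elementary $j$. If $\omega\in K$ and $K$ satisfies $\Delta_0$-Separation, then $K\models\IZF$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:basic}(3), $K\prec j(K)$. So the transitive set $j(K)$ satisfies $\thB$ and (R1). If $b\in j(K)$ and $b\subseteq a\in K$, then $j(b)=b\in j(K)$ by Lemma~\ref{lem:basic}(1), whence $b\in K$. So $j(K)$ satisfies (R2) as well. By Lemma~\ref{lem:reflection}, $j(K)$ satisfies $\IZF$, and hence so does $K$.
\end{proof}

\subsection{Cofinal families of embeddings}

\begin{definition}
Add to $\mathcal L$ a set constant $K$ and a second sort of variables $e$, called \emph{embeddings}, with set terms $e(t)$. The theory $\thS(\vec A)$, or just $\thS$, consists of $\thB$ and the following axioms.
\begin{enumerate}
\item[(S1)] $K$ is transitive, and $\forall e\,(K\in e(K)\land\forall x\in K\ e(x)=x)$.
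\item[(S2)] $\forall e\,\forall\vec x\,(\phi(\vec x)\lr\phi(e(\vec x)))$, for each $\mathcal L$-formula $\phi$.
\item[(S3)] $\forall x\,\exists e\ x\in e(K)$.
\end{enumerate}
The schemes of $\thB$ are not extended to formulas containing embeddings.
\end{definition}

\begin{lemma}\label{lem:S}
$\thS$ proves (R1), (R2) and $\IZF(\vec A)$. In classical logic, it proves that $K=V_\kappa$ for an inaccessible $\kappa$.
\end{lemma}

\begin{proof}
Let $\vec p\in K$. By (S1) and (S2), for either quantifier $Q$ and every $e$,
\[
Qx\in K\ \phi(x,\vec p)\ \lr\ Qx\in e(K)\ \phi(x,\vec p).
\]
The sets $e(K)$ cover the universe, so both sides are equivalent to $Qx\,\phi(x,\vec p)$. Induction on formulas now gives (R1).

A set $b$ fixed by every embedding belongs to $K$: if $b\in e(K)$, then $e(b)\in e(K)$, so $b\in K$. By Lemma~\ref{lem:basic}(1), this applies to all subsets of elements of $K$. Thus (R2) holds, and Lemma~\ref{lem:reflection} gives $\IZF(\vec A)$.

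Classically, (R1) shows that $K$ contains $\omega$ and is closed under successor, rank and $\alpha\mapsto V_\alpha$. So $K=V_\kappa$ for a limit $\kappa>\omega$. If $a\in K$ and $f\colon a\to K$, then every embedding fixes $f$ by Lemma~\ref{lem:basic}(1), and so fixes $\ran f$. Hence $\ran f\in K$.
\end{proof}

\section{Set models from a single embedding}\label{sec:models}

In this section there are no extra predicates.

\subsection{Iterating the embedding}

\begin{theorem}[$\IKP(j)$]\label{thm:Lambda}
Let $K$ be a critical point that contains $\omega$ and satisfies $\Delta_0$-Separation. Then $\Lambda=\bigcup_{n\in\omega}j^n(K)$ is a set and $j(\Lambda)=\Lambda$. With the maps $j^n\res\Lambda$ for $n\ge1$ as its embeddings, $\Lambda$ is a model of $\thS$. In particular, $K\prec\Lambda$ and $(\Lambda,\in,j\res\Lambda)\models\IZF+\BTEE+\Indj$.
\end{theorem}

\begin{proof}
Put $K_n=j^n(K)$. The sequence $s=\langle K_n\mid n\in\omega\rangle$, the set $\Lambda$ and the function $j\res\Lambda$ exist by induction and Replacement for $\Sigma^j$-formulas. By induction on $n$, the set $K_n$ is transitive, belongs to $K_{n+1}$, and satisfies $\Delta_0$-Separation. So $\Lambda$ is an increasing union of transitive models of $\Delta_0$-Separation, and therefore satisfies $\thB$.

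By Lemma~\ref{lem:basic}(1), $j(s)=\langle K_{n+1}\mid n\in\omega\rangle$, so $j(\Lambda)=\bigcup\ran j(s)=\Lambda$. By Lemma~\ref{lem:basic}(3), $j\res\Lambda$ is an elementary map of $\Lambda$ into itself, and so are its iterates. The $n$th iterate fixes $K$ pointwise and sends $K$ to $K_n$. This gives (S1)--(S3). The last sentence follows from Lemma~\ref{lem:S} and the transitivity of $\Lambda$.
\end{proof}

\subsection{Arbitrary critical points}
The extra hypotheses on $K$ can always be arranged.

\begin{lemma}[$\IKP(j)$]\label{lem:H}
If $j$ has a critical point, then it has one that contains $\omega$ and satisfies $\Delta_0$-Separation.
\end{lemma}

\begin{proof}
Let $D(X)$ consist of the elements of $X$ and the sets $\{x\in a\cap X\mid X\models\phi[x,\vec p]\}$, where $a,\vec p\in X$ and $\phi$ is bounded. Put $C(X)=\bigcup_{n\in\omega}D^n(X)$. Each element of $C(X)$ is a subset of an element of $X$. If $X$ is transitive, then $C(X)$ is transitive and satisfies $\Delta_0$-Separation. Define a $\Sigma$-operation $H$ by
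\[
H(x)=C\Bigl((\omega+1)\cup\bigcup_{y\in x}\bigl(H(y)\cup\{H(y)\}\bigr)\Bigr).
\]
By Set Induction, each $H(x)$ is transitive. So it satisfies $\Delta_0$-Separation, it contains $\omega$, and each of its elements is a subset of $\omega$ or of $H(y)$ for some $y\in x$.

Let $K$ be a critical point. From $K\in j(K)$ and Lemma~\ref{lem:basic}(2) we get $H(K)\in H(j(K))=j(H(K))$. It remains to see that $j$ fixes $H(x)$ pointwise for $x\in K\cup\{K\}$, which we do by Set Induction on $x$. If $y\in x$, then $j(H(y))=H(j(y))=H(y)$, and $j$ fixes $H(y)$ pointwise by the induction hypothesis. Likewise $j(\omega)=\omega$, and $j$ fixes $\omega$ pointwise by induction. Lemma~\ref{lem:basic}(1) now shows that each element of $H(x)$ is fixed. Thus $H(K)$ is the required critical point.
\end{proof}

\subsection{Reinhardt sets}

\begin{theorem}[$\CZF_j$]\label{thm:WA}
If $K$ is a Reinhardt set, then $(\Lambda,\in,j\res\Lambda)$ satisfies Separation for all formulas of its language.
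\end{theorem}

\begin{proof}
All the propositions $P$ below are bounded in the satisfaction relation of this structure and other set parameters, so $\tv{P}=\{0\mid P\}\subseteq1$ is a set. Call $P$ \emph{small} if $\tv P\in\Lambda$. In that case $\tv P\in K$, by (R2) in $\Lambda$. By $\Delta_0$-Separation in $\Lambda$, membership and equality between elements of $\Lambda$ are small, and small propositions are closed under the connectives. We claim:
\begin{equation}\label{eq:small}
\text{if $a\in\Lambda$ and $P(x)$ is small for all $x\in a$, then $\{x\in a\mid P(x)\}\in\Lambda$.}
\end{equation}
Choose $n$ with $a\in K_n$. By elementarity and induction, $K_n$ is inaccessible. The function $x\mapsto\langle x,\tv{P(x)}\rangle$ maps $a$ into $K_n$, so its range $f$ lies in $K_n$. The set in \eqref{eq:small} is $\{x\in a\mid\langle x,1\rangle\in f\}$, which proves the claim.

By \eqref{eq:small}, small propositions are closed under quantification over an element of $\Lambda$. A quantifier over $\Lambda$ is a quantifier over $n\in\omega$ followed by one over $K_n$, and both $\omega$ and $K_n$ belong to $\Lambda$. So, by induction on $\phi$, the proposition $(\Lambda,\in,j\res\Lambda)\models\phi[\vec p]$ is small for all $\phi$ and $\vec p$. Now \eqref{eq:small} gives Separation.
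\end{proof}

\section{The double-negation translation}\label{sec:translation}

Work in $\thS(\vec A)$, so that $\IZF(\vec A)$ is available. Define
\[
x\approx y\ \lr\ (\forall u\in x\,\dnot\exists v\in y\ u\approx v)\land(\forall v\in y\,\dnot\exists u\in x\ u\approx v),
\qquad
x\eps y\ \lr\ \dnot\exists v\in y\ x\approx v.
\]
To be precise, for each transitive set $T$ the first clause defines $\{y\in T\mid x\approx y\}$ by $\in$-recursion on $x\in T$, and by Set Induction the outcome does not depend on $T$. Thus $\approx$ and $\eps$ are given by $\in$-formulas.

Set Induction on $x$ shows that $\approx$ is reflexive, symmetric and transitive. For transitivity, let $x\approx y\approx z$ and $u\in x$. Under a double negation there are $v\in y$ and $w\in z$ with $u\approx v\approx w$, and then $u\approx w$ by the induction hypothesis. The half starting from $w\in z$ is the same.

Call a formula $\psi$ \emph{stable} if $\dnot\psi\to\psi$, and \emph{invariant} if it respects $\approx$ in its free set variables. Both $x\approx y$ and $x\eps y$ are stable and invariant, and $x\in y$ implies $x\eps y$. By (S2), $x\approx y$ implies $e(x)\approx e(y)$. Assume from now on that the predicates $\vec A$ are stable and invariant.

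\begin{definition}
The formula $\phi^*$ is obtained from $\phi$ by replacing $=$ with $\approx$ and $\in$ with $\eps$, and putting $\dnot$ before each disjunction and each existential quantifier. Variables, terms and the predicates $\vec A$ are unchanged.
\end{definition}

Every $\phi^*$ is stable and invariant, so the translations of the equality axioms hold. By the G\"odel--Gentzen theorem \cite[Section 2.3]{TvD}, if $\phi$ follows classically from $\Gamma$, then $\phi^*$ follows intuitionistically from the translations of the members of $\Gamma$. Stability and invariance also give
\begin{equation}\label{eq:bounded}
(\forall x\in a\ \phi)^*\lr\forall x\in a\ \phi^*,
\qquad
(\exists x\in a\ \phi)^*\lr\dnot\exists x\in a\ \phi^*.
\end{equation}
Call a formula \emph{positive} if it is built from atomic formulas by $\land$, $\lor$ and bounded or unbounded quantifiers of either sort. By \eqref{eq:bounded} and induction, \emph{every positive formula implies its translation}.

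\begin{theorem}\label{thm:translation}
If $\thS(\vec A)$ proves $\phi$ classically, then $\thS(\vec A)$, with the stability and invariance of $\vec A$, proves $\phi^*$ intuitionistically. This remains true if we add to both theories any positive sentences, or an embedding constant $j$ with Set Induction or Separation for the formulas containing $j$.
\end{theorem}

\begin{proof}
We check the translated axioms.
\begin{itemize}
\item Extensionality. If $\forall z\,(z\eps x\lr z\eps y)$, then $u\eps y$ for all $u\in x$ and $v\eps x$ for all $v\in y$. This says that $x\approx y$.
\item Set Induction. By \eqref{eq:bounded}, the instance for $\psi$ translates to the instance for $\psi^*$.
\item Separation. Put $b=\{x\in a\mid\psi^*(x)\}$. By stability and invariance, $x\eps b\lr x\eps a\land\psi^*(x)$.
\item (S1), (S3) and any added sentences are positive.
\item (S2). The instance for $\psi$ translates to the instance for $\psi^*$.
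\end{itemize}
The arguments for Set Induction and Separation apply equally when $\psi$ contains $j$.
\end{proof}

In particular, by Lemma~\ref{lem:S}, the translations of $\ZF(\vec A)$ and of ``$K$ is inaccessible'' hold.

\section{Consistency strength}\label{sec:final}

\subsection{Critical points and Reinhardt sets}

\begin{theorem}[$\IKP(j)$]\label{thm:ConBTEE}
If $j$ has a critical point, then $\ZFC+\BTEE+\Indj$ is consistent.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:H} and Theorem~\ref{thm:Lambda}, there is a set model of $\thS+\Indj$ with an embedding constant $j$. Since $\bot^*$ is $\bot$, soundness and Theorem~\ref{thm:translation} show that this theory is classically consistent. By Lemma~\ref{lem:S}, it includes $\ZF+\BTEE+\Indj$.

To add Choice, argue in this classical theory. As $L$ is definable, $j$ maps $L$ elementarily into itself, and $\Indj$ relativizes to $L$. Let $\kappa=\rank K$. Every $\alpha<\kappa$ is the rank of an element of $K$ and so is fixed, while $K\in j(K)$ gives $\kappa<j(\kappa)$. So $\kappa$ is a critical point in $L$, and $L$ interprets $\ZFC+\BTEE+\Indj$.
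\end{proof}

\begin{theorem}[$\CZF_j$]\label{thm:ConWA}
If there is a Reinhardt set, then $\ZF+\WA$ is consistent.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:Lambda} and~\ref{thm:WA}, $\Lambda$ is a model of $\thS$ with Separation for formulas containing $j$. By Theorem~\ref{thm:translation} this theory is classically consistent, and by Lemma~\ref{lem:S} it includes $\ZF+\WA$.
\end{proof}

\subsection{Super Reinhardt sets}
Let $\theta$ be the sentence saying that for unboundedly many inaccessible $\gamma$ there is a non-trivial elementary embedding $V_\gamma\to V_\gamma$. For such $\gamma$, the pair $(V_\gamma,V_{\gamma+1})$ satisfies second-order $\ZF$ with a Reinhardt cardinal.

\begin{theorem}[$\CGB_\infty$]\label{thm:super}
If there is a super Reinhardt set, then $\theta^*$ holds and $\ZF+\theta$ is consistent. Hence $\ZF$ with a Reinhardt cardinal is consistent.
\end{theorem}

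\begin{proof}
Let $K$ be super Reinhardt, and let $e$ range over the elementary class functions with critical point $K$. Then $V$ satisfies $\thS$. By Theorem~\ref{thm:Lambda} and Strong Collection, it also satisfies
\begin{equation}\label{eq:extra}
\forall e\,\exists z\,\bigl(e(K)\in z\land e(z)=z\bigr),
\qquad
\forall e\,\forall a\,\exists f\ f=\{\langle x,e(x)\rangle\mid x\in a\}.
\end{equation}
Both sentences are positive. Indeed, $w=\{u,v\}$ means $u\in w\land v\in w\land\forall t\in w\,(t=u\lor t=v)$, so $w=\langle u,v\rangle$ is positive. The equation for $f$ then says $\forall x\in a\,\exists w\in f\ w=\langle x,e(x)\rangle$ and $\forall w\in f\,\exists x\in a\ w=\langle x,e(x)\rangle$.

We derive $\theta$ classically from $\thS$ and \eqref{eq:extra}. Given $a$, choose $e$ with $a\in e(K)$, then $z$ as in \eqref{eq:extra}, and then $e'$ with $z\in e'(K)$. By Lemma~\ref{lem:S} and elementarity, $e'(K)=V_\delta$ for an inaccessible $\delta>\rank z$. So there is a least inaccessible $\gamma>\rank z$. It is definable from $z$, so $e(V_\gamma)=V_\gamma$. The map $e\res V_\gamma$ is a set by \eqref{eq:extra}, is elementary by Lemma~\ref{lem:basic}(3), and moves $K\in V_\gamma$. Since $\gamma>\rank a$, this proves $\theta$.

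By Theorem~\ref{thm:translation}, the first-order sentence $\theta^*$ holds in $V$. Form $\Lambda$ from any one embedding. By (R1) in $V$ and $K\prec\Lambda$, the set $\Lambda$ satisfies $\theta^*$ as well as $\thS$. By Theorem~\ref{thm:translation} again, $\ZF+\theta$ is consistent. Finally, $\ZF+\theta$ proves that $\ZF$ with a Reinhardt cardinal is consistent. By $\Sigma^0_1$-completeness, a contradiction in the latter theory would give one in $\ZF+\theta$.
\end{proof}

\subsection{Total Reinhardtness}

\begin{theorem}\label{thm:TR}
$\CGB_\infty+\TR$ interprets $\GB+\TR$.
\end{theorem}

\begin{proof}
Let $A_1,\dots,A_n$ be amenable. Apply $\TR$ to the amenable class $A=\bigcup_i\{i\}\times A_i$ to obtain $K$, and let $e$ range over the $A$-elementary class functions with critical point $K$. Then $\thS(\vec A)$ holds, with amenability supplying $\Delta_0$-Separation. So Lemma~\ref{lem:S} gives Separation for all formulas in $\vec A$. In other words:
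\begin{equation}\label{eq:amenable}
\text{every class that is first-order definable from sets and amenable classes is amenable.}
\end{equation}

Call a class \emph{good} if it is amenable, stable and invariant. Extend the translation by letting class variables range over good classes, leaving $x\in X$ unchanged, and reading class equality as having the same members. A set $a$, regarded as a class, is represented by $\{x\mid x\eps a\}$.

Class Extensionality is immediate. Comprehension holds because $\{x\mid\phi^*(x,\vec p,\vec A)\}$ is good by \eqref{eq:amenable}. Each remaining axiom of $\GB$ asserts a theorem of $\ZF(\vec A)$ for all classes $\vec A$. Its translation follows from the first paragraph, Lemma~\ref{lem:S} and Theorem~\ref{thm:translation}.

For $\TR$, let $A$ be good and let $K$ be $A$-super Reinhardt. The translations of $\thS(A)$ and of ``$K$ is inaccessible'' hold. Each embedding $e$ is a class function, hence amenable. So by \eqref{eq:amenable} the class
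\[
G=\{w\mid(\exists x\ w=\langle x,e(x)\rangle)^*\}
\]
is good, and by its definition the translation of ``$G$ is the graph of $e$'' holds. Thus, in the interpretation, every embedding is given by a class. Axioms (S1)--(S3) then say that $K$ is $A$-super Reinhardt.
\end{proof}

\section{Remarks and a question}\label{sec:questions}

Subset Collection in the background theory was never used. We have not reproved the auxiliary results of \cite{JM} about Heyting-valued universes, since the main theorems no longer depend on them, and we have not addressed the upper bounds asked for there. The proof of Theorem~\ref{thm:WA} suggests one way to look for a better lower bound.

\begin{question}
Let $K$ be a Reinhardt set over $\CZF$. Are the small propositions closed under quantification over the functions from $\Lambda$ to $\mathcal P(1)\cap K$?
\end{question}

\end{document}
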